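\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Sos}{\operatorname{Sos}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
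\newcommand{\eps}{\varepsilon}

\title{\bfseries On Convex Quartic Forms and Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Parrilo's question whether convex forms are sums of squares, in degree four. We prove that every convex quartic form in at most six variables is a sum of squares, and that the positive definite ones lie in the interior of the cone of sums of squares. We also give an explicit convex quartic form in $136$ variables that is not a sum of squares. Previously, the answer for quartics was known only in at most four and in at least $272$ variables.
\end{abstract}

\section{Introduction}

Convexity is one of the simplest reasons for a real form to be nonnegative. Indeed, a convex form $f$ of positive even degree satisfies $f(x)=\frac12(f(x)+f(-x))\geqslant f(0)=0$. Another simple reason is a representation as a sum of squares (sos). By Hilbert's theorem, such a representation is guaranteed by nonnegativity only for binary forms, quadratic forms and ternary quartics \cite{Hilbert}. In 2007, Parrilo asked whether it is always guaranteed by convexity, see \cite{ElKhadir,Saunderson}. The question comes from polynomial optimization, where sums of squares are the certificates that semidefinite programming can find. It is also a question about norms, since the positive definite convex forms of degree $2d$ are exactly the polynomials that are $2d$-th powers of norms \cite{AdKH}.

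Blekherman showed by a comparison of volumes that the answer is negative in each fixed even degree at least four, once the number of variables is large \cite{BlekhermanConvex,BlekhermanChapter}. The problem thus became to decide in which dimensions and degrees the implication holds; it is stated in this form in \cite{ABP}. We consider degree four, the lowest degree in which it can fail.

Let $H_{n,d}$ be the space of real forms of degree $d$ in $n$ variables, and let $\Sos_{n,4}\subseteq H_{n,4}$ be the cone of sums of squares of quadratic forms. Put
\[
 \nu=\min\{n\mid\text{some convex form in $H_{n,4}$ does not lie in $\Sos_{n,4}$}\}.
\]
Adding variables on which a form does not depend affects neither convexity nor the sos property. So Parrilo's question for quartics in $n$ variables has a positive answer if and only if $n<\nu$.

Hilbert's theorem gives $\nu\geqslant4$, and El Khadir proved that $\nu\geqslant5$ \cite{ElKhadir}. His proof uses Blekherman's description of $\Sos_{4,4}$ by Cayley--Bacharach relations \cite{BlekhermanJAMS}, which among quartics is specific to four variables. One cannot argue through the sos-convexity of Helton and Nie \cite{HeltonNie} either, because there are convex quartics in four variables that are not sos-convex \cite{AhmadiParrilo}. In the other direction, the volume argument requires more than $10^{10}$ variables, as noted in \cite{Saunderson}. Saunderson derived the first explicit example from the Cauchy--Schwarz inequality over the octonions, and obtained $\nu\leqslant272$ \cite{Saunderson}. As far as we know, neither of the bounds $5\leqslant\nu\leqslant272$ has been improved since.

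We improve both. Our first theorem settles the question for quartics in five and in six variables, with a uniform margin.

\begin{theorem}\label{thm:main-positive}
Let $f$ be a convex quartic form in at most six variables.
\begin{enumerate}
\item The form $f$ is a sum of squares.
\item More precisely, if $q$ is a positive semidefinite quadratic form with $q^2\leqslant f$ pointwise, then $f-\frac1{123}q^2$ is a sum of squares.
\item If $f$ is positive definite, then it lies in the interior of the cone of sums of squares.
\end{enumerate}
\end{theorem}

For the second theorem, let $\HH$ denote the quaternions and let
\[
 V_r=\{X\in\HH^{r\times r}\mid X^*=-X\}.
\]
This is a real vector space of dimension $r(2r+1)$. Even powers of $X\in V_r$ are Hermitian and hence have real trace.

\begin{theorem}\label{thm:main-negative}
For every $r\geqslant2$, the quartic form
\[
 f_r(X)=3\,(\tr X^2)^2-2\tr X^4
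\]
is convex on $V_r$. It is a sum of squares if and only if $r\leqslant7$. In particular, $f_8$ is a convex quartic form in $136$ variables that is not a sum of squares.
\end{theorem}

Together the theorems give
\[
 7\leqslant\nu\leqslant136.
\]
We do not determine the exact value of $\nu$.

The approach to Theorem~\ref{thm:main-positive} resembles a construction in the work of Illmer and Netzer on the topology of the set of nonnegative forms that are not sos \cite{IllmerNetzer}. They subtract from such a form the sum of squares below it whose Gram matrix has maximal determinant, and use the optimality condition to control the remainder. We carry out a similar procedure on the dual side, for a linear functional that might separate a convex form from $\Sos_{n,4}$. Determinant maximization attaches a Euclidean structure to the functional, together with a square that can be subtracted from its moment matrix. For functionals given by measures, this normalization is the one of Lewis \cite{Lewis}, a variant of John's \cite{John}. We test the remainder against sums of squares obtained from Calder\'on's theorem on biquadratic forms \cite{Calderon}, one for each plane in $\R^n$, and average over all planes. Diagonalizing such an average by spherical harmonics is familiar from \cite{Reznick,FangFawzi}.

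Theorem~\ref{thm:main-positive} is proved in Sections 2--4. Section 5 is independent of these and contains the proof of Theorem~\ref{thm:main-negative}.

\section{Convex duality and determinant maximization}

Let $\sigma$ be the uniform probability measure on $S^{n-1}$. For a form $f$ and a real $n\times n$ matrix $A$ we write
\[
 L(f)=\int_{S^{n-1}}f\,d\sigma,\qquad \Gamma(A)=x^TAx.
\]
Call a linear functional $\ell\colon H_{n,4}\to\R$ \emph{definite} if $\ell(q^2)>0$ for every nonzero $q\in H_{n,2}$. The cone $\Sos_{n,4}$ is closed and convex. Moreover, if $\ell$ is nonnegative on it, then $\ell+\eps L$ is definite for all $\eps>0$. By separation,
\begin{equation}\label{eq:duality}
 g\in\Sos_{n,4}\quad\Leftrightarrow\quad \ell(g)\geqslant0\ \text{ for every definite }\ell.
\end{equation}

The next proposition provides the matrix of maximal determinant and the remainder that belong to a definite functional. It resembles the maximization in \cite[Section~2]{IllmerNetzer} and is modeled on \cite{Lewis}.

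\begin{proposition}\label{prop:determinant}
For a definite functional $\ell$, the problem of maximizing $\det Q$ over all $Q\in\Sym_n(\R)$ with
\[
 Q\geqslant0,\qquad \ell\bigl(\Gamma(Q)^2\bigr)\leqslant1
\]
has a unique solution $Q_\ell$. It is positive definite, and all $A\in\Sym_n(\R)$ satisfy
\begin{equation}\label{eq:optimality}
 \ell\bigl(\Gamma(Q_\ell)\Gamma(A)\bigr)=\frac1n\tr(Q_\ell^{-1}A).
\end{equation}
Furthermore, the remainder
\[
 R_\ell(A)=\ell\bigl(\Gamma(A)^2\bigr)-\frac1{n^2}\bigl(\tr(Q_\ell^{-1}A)\bigr)^2
\]
is a positive semidefinite quadratic form on $\Sym_n(\R)$.
\end{proposition}

\begin{proof}
The formula $(A,B)\mapsto\ell(\Gamma(A)\Gamma(B))$ defines an inner product on $\Sym_n(\R)$. Hence the constraints define a compact convex set, which contains $\eps I$ for small $\eps>0$. The maximum is thus attained and positive. Strict concavity of $\log\det$ shows that it is attained at only one matrix $Q_\ell$, and scaling shows that $\ell(\Gamma(Q_\ell)^2)=1$.

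Near the positive definite matrix $Q_\ell$, the constraint $Q\geqslant0$ is inactive. The derivative of $\log\det$ at $Q_\ell$ is $A\mapsto\tr(Q_\ell^{-1}A)$. By the Lagrange multiplier rule, the two sides of \eqref{eq:optimality} are proportional as functions of $A$. Both equal $1$ at $A=Q_\ell$, so they agree.

Finally, put $t=\frac1n\tr(Q_\ell^{-1}A)$. Then \eqref{eq:optimality} gives
\[
 0\leqslant\ell\bigl(\Gamma(A-tQ_\ell)^2\bigr)
 =\ell\bigl(\Gamma(A)^2\bigr)-2t^2+t^2=R_\ell(A).\qedhere
\]
\end{proof}

We call a definite functional $\ell$ \emph{normalized} if
\begin{equation}\label{eq:normalized}
 \ell\bigl(\|x\|^2\,\Gamma(A)\bigr)=\frac{\tr A}n
 \qquad\text{and}\qquad
 \ell\bigl(\Gamma(A)^2\bigr)\geqslant\frac{(\tr A)^2}{n^2}
\end{equation}
for all symmetric $A$. These relations then hold for all real $n\times n$ matrices, because $\Gamma(A)$ and $\tr A$ depend only on the symmetric part of $A$. In particular, $\ell(\|x\|^4)=1$.

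\begin{corollary}\label{cor:normalize}
If $\ell$ is definite, then the functional $\ell'(g)=\ell\bigl(g(Q_\ell^{1/2}x)\bigr)$ is normalized.
\end{corollary}

\begin{proof}
It is clearly definite. To obtain \eqref{eq:normalized}, apply Proposition~\ref{prop:determinant} to $Q_\ell^{1/2}AQ_\ell^{1/2}$.
\end{proof}

\section{An inequality for planes}

For $f\in H_{n,4}$, let $\widehat f$ be the symmetric $4$-linear form with $\widehat f(x,x,x,x)=f(x)$. Since $v^T\nabla^2f(u)v=12\widehat f(u,u,v,v)$, we have
\begin{equation}\label{eq:convex}
 f\text{ is convex}\quad\Leftrightarrow\quad \widehat f(u,u,v,v)\geqslant0\ \text{ for all }u,v\in\R^n.
\end{equation}
This biquadratic form need not be sos. It becomes sos when $u$ is restricted to a plane, by the following classical result.

\begin{theorem}[Calder\'on \cite{Calderon}]\label{thm:calderon}
Every nonnegative real biquadratic form on $\R^2\times\R^n$ is a sum of squares of real bilinear forms.
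\end{theorem}

Let $P$ be the orthogonal projection onto a two-dimensional subspace $U\subseteq\R^n$. We define a linear operator $T_P$ on $H_{n,4}$ by
\[
 (T_Pf)(x)=\widehat f\bigl(Px,\;Px,\;x-\tfrac12Px,\;x-\tfrac12Px\bigr),
\]
and denote by $L_P(f)$ the mean value of $f$ on the unit circle of $U$. If $f$ is convex, then $T_Pf$ is sos by Theorem~\ref{thm:calderon}, so $\ell(T_Pf)\geqslant0$ for every definite $\ell$. The square subtracted in Proposition~\ref{prop:determinant} leads to a better bound.

\begin{proposition}\label{prop:plane}
If $f\in H_{n,4}$ is convex and $\ell$ is normalized, then
\[
 \ell(T_Pf)\geqslant\frac{2}{3n^2}\,L_P(f).
\]
\end{proposition}

\begin{proof}
The conditions \eqref{eq:normalized} are invariant under orthogonal changes of coordinates, so we may assume that $U$ is spanned by $e_1$ and $e_2$. By \eqref{eq:convex} and Theorem~\ref{thm:calderon}, there are $n\times n$ matrices $C_1,\ldots,C_N$ with $PC_j=C_j$ and
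\begin{equation}\label{eq:calderon}
 \widehat f(u,u,v,v)=\sum_{j=1}^N(u^TC_jv)^2\qquad(u\in U,\ v\in\R^n).
\end{equation}
Substituting $u=Px$ and $v=x-\frac12Px$ gives
\[
 T_Pf=\sum_{j=1}^N\Gamma\bigl(C_j-\tfrac12C_jP\bigr)^2.
\]
We have $\tr(C_jP)=\tr(PC_j)=\tr C_j$. Hence the inequality in \eqref{eq:normalized} yields
\begin{equation}\label{eq:traces}
 \ell(T_Pf)\geqslant\frac1{4n^2}\sum_{j=1}^N(\tr C_j)^2.
\end{equation}

The last sum depends on the choice of the representation \eqref{eq:calderon}, and we now bound it in terms of $f$ alone. For $i,k\in\{1,2\}$, let $\gamma_{ik}\in\R^N$ be the vector of the $(i,k)$-entries of $C_1,\ldots,C_N$. Put
\[
 a=f(e_1),\qquad b=\widehat f(e_1,e_1,e_2,e_2),\qquad c=f(e_2).
\]
Comparing the coefficients of $u_i^2v_k^2$ and of $u_1u_2v_1v_2$ in \eqref{eq:calderon}, and using the full symmetry of $\widehat f$, we find
\[
 \|\gamma_{11}\|^2=a,\quad
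 \|\gamma_{12}\|^2=\|\gamma_{21}\|^2=b,\quad
 \|\gamma_{22}\|^2=c,\quad
 \langle\gamma_{11},\gamma_{22}\rangle+\langle\gamma_{12},\gamma_{21}\rangle=2b.
\]
Only the first two rows of $C_j$ can be nonzero. Therefore
\[
 \sum_{j=1}^N(\tr C_j)^2=\|\gamma_{11}+\gamma_{22}\|^2
 =a+c+4b-2\langle\gamma_{12},\gamma_{21}\rangle\geqslant a+2b+c.
\]
On the unit circle, $x_1^4$ and $x_2^4$ have mean $\frac38$, the monomial $x_1^2x_2^2$ has mean $\frac18$, and the other two quartic monomials have mean zero. The coefficient of $x_1^2x_2^2$ in $f$ is $6b$, so $a+2b+c=\frac83L_P(f)$. Together with \eqref{eq:traces}, this proves the claim.
\end{proof}

\section{Quartics in six variables}

In this section $n=6$. Let $P$ be the orthogonal projection onto a random plane in $\R^6$, with the $\OO(6)$-invariant distribution, and let $\E$ denote expectation. Put
\[
 Tf=\E\,T_Pf.
\]
Since $\E\,L_P(f)=L(f)$, Proposition~\ref{prop:plane} gives
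\begin{equation}\label{eq:averaged}
 \ell(Tf)\geqslant\frac1{54}L(f)
\end{equation}
for convex $f$ and normalized $\ell$. To pass from $Tf$ to $f$ we need two eigenvalues of $T$. They depend on the upper left $2\times2$ block of $P$, through the quantities
\[
 \alpha=P_{11},\qquad \tau=\tfrac12(P_{11}+P_{22}),\qquad \delta=P_{11}P_{22}-P_{12}^2.
\]
This block has a matrix beta distribution, whose moments are classical \cite{Muirhead}. We derive the ones we need.

\begin{lemma}\label{lem:moments}
We have
\[
 \E\alpha=\frac13,\qquad \E\alpha^2=\frac16,\qquad
 \E\tau^2=\frac2{15},\qquad \E\tau^3=\frac3{50},\qquad \E\tau^4=\frac{31}{1050}.
\]
\end{lemma}

\begin{proof}
The variable $\alpha=\|Pe_1\|^2$ is distributed like $x_1^2+x_2^2$ for a uniform point $x\in S^5$. It thus has density $2(1-t)$ on $[0,1]$, and its first four moments are $\frac13,\frac16,\frac1{10},\frac1{15}$.

Almost surely $\alpha>0$. Extend $y=Pe_1/\sqrt\alpha$ to an orthonormal basis $y,z$ of the range of $P$. Then $P=yy^T+zz^T$, with $y_1=\sqrt\alpha$ and $z_1=\langle z,Pe_1\rangle=0$. It follows that
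\[
 \delta=(y_1z_2-y_2z_1)^2=\alpha z_2^2.
\]
Orthogonal maps fixing $e_1$ preserve both the distribution of $P$ and the value of $\alpha$. Hence the line $\R z$ is uniformly distributed in $e_1^\perp\cong\R^5$ and independent of $\alpha$. From $\E z_2^2=\frac15$ and $\E z_2^4=\frac3{35}$ we obtain
\[
 \E\delta=\frac1{15},\qquad \E(\alpha\delta)=\frac1{30},\qquad
 \E(\alpha^2\delta)=\frac1{50},\qquad \E\delta^2=\frac1{70}.
\]

Conjugation by a uniformly random rotation of the $(e_1,e_2)$-plane also preserves the distribution of $P$. It fixes $\tau$ and $\delta$, and replaces $\alpha$ by $\tau+\sqrt{\tau^2-\delta}\,\cos\varphi$ with a uniform angle $\varphi$. The conditional expectations of $\alpha,\alpha^2,\alpha^3,\alpha^4$ given $(\tau,\delta)$ are therefore
\[
 \tau,\qquad \frac{3\tau^2-\delta}2,\qquad \frac{5\tau^3-3\tau\delta}2,\qquad
 \frac{35\tau^4-30\tau^2\delta+3\delta^2}8.
\]
Multiplying the first two by $\delta$ and taking expectations gives
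\[
 \E(\tau\delta)=\frac1{30},\qquad
 \E(\tau^2\delta)=\frac13\Bigl(\frac2{50}+\frac1{70}\Bigr)=\frac{19}{1050}.
\]
Taking expectations of the last three then gives
\[
 \E\tau^2=\frac13\Bigl(\frac26+\frac1{15}\Bigr),\qquad
 \E\tau^3=\frac15\Bigl(\frac2{10}+\frac3{30}\Bigr),\qquad
 \E\tau^4=\frac1{35}\Bigl(\frac8{15}+\frac{19}{35}-\frac3{70}\Bigr),
\]
which are the stated values.
\end{proof}

Let $\mathcal H_j\subseteq H_{6,j}$ be the space of harmonic forms. Recall the decomposition
\begin{equation}\label{eq:harmonic}
 H_{6,4}=\R\|x\|^4\oplus\|x\|^2\mathcal H_2\oplus\mathcal H_4,
\end{equation}
whose summands are absolutely irreducible and pairwise nonisomorphic representations of $\OO(6)$ \cite{FultonHarris}. The operator $T$ commutes with $\OO(6)$. By Schur's lemma it acts on the three summands by scalars, which we call $\theta_0,\theta_2,\theta_4$.

\begin{lemma}\label{lem:eigenvalues}
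We have $\theta_0=\frac7{72}$ and $\theta_4=\frac{113}{1400}$.
\end{lemma}

\begin{proof}
For $f=\|x\|^4$ one has $\widehat f(u,u,v,v)=\frac13\bigl(\|u\|^2\|v\|^2+2\langle u,v\rangle^2\bigr)$. The vectors $u=Pe_1$ and $v=e_1-\frac12Pe_1$ satisfy $\|u\|^2=\alpha$, $\|v\|^2=1-\frac34\alpha$ and $\langle u,v\rangle=\frac12\alpha$. Thus
\[
 \theta_0=(Tf)(e_1)=\E\Bigl(\frac\alpha3-\frac{\alpha^2}{12}\Bigr)=\frac19-\frac1{72}=\frac7{72}.
\]

To compute $\theta_4$, extend $T$ linearly to complex forms and put $w=(e_1+ie_2)/\sqrt2$. The form $h=(w^Tx)^4$ is harmonic, and $\widehat h(u,u,v,v)=(w^Tu)^2(w^Tv)^2$. We evaluate the polynomial identity $Th=\theta_4h$ at $x=\overline w$. Since $w^T\overline w=1$ and $w^TP\overline w=\tau$, Lemma~\ref{lem:moments} gives
\[
 \theta_4=\E\Bigl(\tau^2\bigl(1-\tfrac\tau2\bigr)^2\Bigr)
 =\frac2{15}-\frac3{50}+\frac{31}{4200}=\frac{113}{1400}.\qedhere
\]
\end{proof}

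The eigenvalue $\theta_2$ plays no role, because a normalized functional vanishes on the middle summand of \eqref{eq:harmonic}. This leads to the main estimate.

\begin{proposition}\label{prop:estimate}
If $f\in H_{6,4}$ is convex and $\ell$ is normalized, then
\[
 \ell(f)\geqslant\frac{76}{3051}\,L(f)\geqslant\frac1{41}\,L(f).
\]
\end{proposition}

\begin{proof}
Write $f=L(f)\|x\|^4+\|x\|^2h_2+h_4$ with $h_j\in\mathcal H_j$. Then $h_2=\Gamma(A)$ for a traceless matrix $A$, so $\ell(\|x\|^2h_2)=0$ by \eqref{eq:normalized}. Consequently
\[
 \ell(f)=L(f)+\ell(h_4),\qquad \ell(Tf)=\theta_0L(f)+\theta_4\,\ell(h_4).
\]
Eliminating $\ell(h_4)$ and using \eqref{eq:averaged} and Lemma~\ref{lem:eigenvalues}, we get
\begin{equation}\label{eq:final}
 \theta_4\,\ell(f)=\ell(Tf)+(\theta_4-\theta_0)L(f)
 \geqslant\Bigl(\frac1{54}+\frac{113}{1400}-\frac7{72}\Bigr)L(f).
\end{equation}
The number in parentheses is $\frac{700+3051-3675}{37800}=\frac{76}{37800}$, while $\theta_4=\frac{3051}{37800}$. This proves the first inequality. The second holds because $L(f)\geqslant0$.
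\end{proof}

Note that $\theta_4<\theta_0$. The constant in \eqref{eq:final} is positive only because of the term $\frac1{54}$, which comes from the subtraction in Proposition~\ref{prop:determinant}. In seven variables the corresponding constant is negative, so this argument ends at six.

\begin{proof}[Proof of Theorem~\ref{thm:main-positive}]
We start with (ii). After adding unused variables, we may assume that $n=6$. By \eqref{eq:duality}, we have to show that $\ell(f)\geqslant\frac1{123}\ell(q^2)$ for every definite $\ell$. Replace $\ell$ by the functional $\ell'$ of Corollary~\ref{cor:normalize}, and replace $f$ and $q$ by $f(Q_\ell^{-1/2}x)$ and $q(Q_\ell^{-1/2}x)$. This preserves the hypotheses as well as both sides of the desired inequality. So we may assume that $\ell$ is normalized.

Write $q=\Gamma(A)$ with $A$ symmetric and positive semidefinite, and let $\lambda$ be the largest eigenvalue of $A$. The form $q\cdot(\lambda\|x\|^2-q)$ is a product of two sums of squares, hence sos. By \eqref{eq:normalized},
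\[
 \ell(q^2)\leqslant\lambda\,\ell(\|x\|^2q)=\frac{\lambda\tr A}6.
\]
On the other hand, the fourth moments of the sphere $S^5$ give
\[
 L(q^2)=\frac{(\tr A)^2+2\tr(A^2)}{48}\geqslant\frac{(\tr A)^2+2\lambda^2}{48}
 \geqslant\frac{2\sqrt2\,\lambda\tr A}{48}\geqslant\frac13\,\ell(q^2).
\]
Proposition~\ref{prop:estimate} and the assumption $f\geqslant q^2$ now imply
\[
 \ell(f)\geqslant\frac1{41}L(f)\geqslant\frac1{41}L(q^2)\geqslant\frac1{123}\,\ell(q^2).
\]
This proves (ii), and (i) is the special case $q=0$.

For (iii), apply (ii) with $q=\eps\|x\|^2$ and a small $\eps>0$. Then $f$ is the sum of an sos form and a positive multiple of $\|x\|^4$. The latter is an interior point of $\Sos_{n,4}$, since it has a positive definite Gram matrix in the basis of quadratic monomials.
\end{proof}

The theorem has a consequence for quartics that are not convex. It bounds the error of the basic semidefinite relaxation for minimizing them on the sphere. The deduction is due to Saunderson, who obtained the case of four variables from El Khadir's theorem \cite[Section~2]{Saunderson}.

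\begin{corollary}
Let $p$ be a quartic form in at most six variables, with minimum $p_{\min}$ and maximum $p_{\max}$ on the unit sphere. Then $p-(2p_{\min}-p_{\max})\|x\|^4$ is a sum of squares.
\end{corollary}

\begin{proof}
With $c=p_{\max}-p_{\min}$, this form takes values in $[c,2c]$ on the sphere. By \cite[Theorem~4.75]{BlekhermanChapter}, a quartic form with values in $[\frac23,\frac43]$ on the sphere is convex. So our form is convex, and Theorem~\ref{thm:main-positive} applies.
\end{proof}

\section{The quaternionic examples}

We turn to Theorem~\ref{thm:main-negative}. Ge and Tang showed that the quaternionic and octonionic Cauchy--Schwarz forms are not sos \cite{GeTang}. Saunderson converted the octonionic forms into convex examples by means of the convexity criterion just quoted, and observed that the quaternionic ones do not suffice for this \cite{Saunderson}. Our example is outside the range of that criterion, since $f_8$ takes all values in $[1,\frac{11}4]$ on the unit sphere. We prove its convexity through singular values. To show that it is not sos we use, as Saunderson does, the symmetry reduction of Gatermann and Parrilo \cite{GatermannParrilo}.

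Fix $r\geqslant2$. The space $V=V_r$ is the Lie algebra of the compact symplectic group $\Sp(r)$. The group acts by conjugation and preserves the inner product $\langle X,Y\rangle=\operatorname{Re}\tr(X^*Y)$. Every $X\in V$ is conjugate to a unique matrix $\diag(i\lambda_1,\ldots,i\lambda_r)$ with $\lambda_1\geqslant\cdots\geqslant\lambda_r\geqslant0$, and we write $\lambda(X)=(\lambda_1,\ldots,\lambda_r)$. Consider the linearly independent invariant quartics
\[
 A(X)=(\tr X^2)^2=\Bigl(\sum_j\lambda_j^2\Bigr)^2=\|X\|^4,\qquad
 B(X)=\tr X^4=\sum_j\lambda_j^4.
\]
Then $f_r=3A-2B$.

\begin{lemma}\label{lem:convex}
The form $f_r$ is convex.
\end{lemma}

\begin{proof}
Define a norm $\Phi$ on $\R^r$ by
\[
 \Phi(t)^4=2^{-r}\sum_{\eps\in\{\pm1\}^r}\Bigl(\sum_j\eps_jt_j\Bigr)^4
 =3\Bigl(\sum_jt_j^2\Bigr)^2-2\sum_jt_j^4,
\]
so that $f_r(X)=\Phi(\lambda(X))^4$. Regarded as a complex $2r\times2r$ matrix, $X$ has the singular values $\lambda_j(X)$, each occurring twice. The sum of the $2k$ largest singular values is a norm on complex matrices, the Ky Fan norm. Hence
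\[
 \sum_{j\leqslant k}\lambda_j(X+Y)\leqslant\sum_{j\leqslant k}\bigl(\lambda_j(X)+\lambda_j(Y)\bigr)
 \qquad(1\leqslant k\leqslant r),
\]
that is, $\lambda(X+Y)$ is weakly majorized by $\lambda(X)+\lambda(Y)$. A norm that is invariant under permutations and sign changes is monotone with respect to weak majorization of nonnegative vectors \cite[Chapter~IV]{Bhatia}. Therefore
\[
 \Phi(\lambda(X+Y))\leqslant\Phi\bigl(\lambda(X)+\lambda(Y)\bigr)\leqslant\Phi(\lambda(X))+\Phi(\lambda(Y)).
\]
So $f_r$ is the fourth power of a norm, and thus convex.
\end{proof}

We next determine all invariant sums of squares on $V$. We use two standard facts from representation theory, see \cite[Lectures~17 and~25]{FultonHarris}. Weights are written in the coordinates $\lambda_1,\ldots,\lambda_r$, which are orthonormal for our inner product, and trailing zeros are omitted.

First, $V\otimes\C\cong\Sym^2\C^{2r}$ is irreducible with highest weight $(2)$. Its symmetric square is the direct sum of the four irreducible representations with highest weights $(0)$, $(1,1)$, $(2,2)$ and $(4)$.

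Second, let $(E_a)_a$ be an orthonormal basis of $V$. On the irreducible representation $\pi$ with highest weight $\mu$, the Casimir operator $-\sum_a\pi(E_a)^2$ acts by the scalar $\langle\mu,\mu+2\rho\rangle$, where $\rho=(r,r-1,\ldots,1)$. For the adjoint representation this scalar is $4r+4$.

\begin{proposition}\label{prop:invariant-sos}
An $\Sp(r)$-invariant quartic form on $V$ is sos if and only if it is a nonnegative linear combination of
\[
 s_0=\frac A{r(2r+1)},\qquad
 s_1=\frac{rB-A}{r(r+1)},\qquad
 s_2=\frac{r+4}{3(r+1)}\,(c_rA-B),\qquad
 s_3=\frac{A+B}3,
\]
where
\[
 c_r=\frac{4r^2+6r+5}{(r+4)(2r+1)}.
\]
\end{proposition}

\begin{proof}
On $\Sym^2V\subseteq V\otimes V$, consider the self-adjoint operator
\[
 \Omega=-\sum_a\ad(E_a)\otimes\ad(E_a).
\]
The Casimir operator of $\Sym^2V$ equals $2(4r+4)+2\Omega$. This gives the following eigenvalues.
\[
\begin{array}{lcccc}
\toprule
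 j & 0 & 1 & 2 & 3\\
\midrule
 \text{highest weight} & (0) & (1,1) & (2,2) & (4)\\
 \text{Casimir eigenvalue} & 0 & 4r & 8r+4 & 8r+16\\
 \text{eigenvalue $\omega_j$ of $\Omega$} & -4r-4 & -2r-4 & -2 & 4\\
\bottomrule
\end{array}
\]
The $\omega_j$ are distinct. Hence the real eigenspaces of $\Omega$ are absolutely irreducible and pairwise nonisomorphic. Let $\Pi_j$ be the orthogonal projections onto them, and define invariant sums of squares by
\[
 s_j(X)=\|\Pi_j(X\otimes X)\|^2.
\]
Every sos quartic can be written as $\langle X\otimes X,G(X\otimes X)\rangle$ with a positive semidefinite operator $G$ on $\Sym^2V$. If the quartic is invariant, we can average $G$ over the group. Schur's lemma then gives $G=\sum_jg_j\Pi_j$ with $g_j\geqslant0$. Thus the $s_j$ generate the cone of invariant sos quartics, and it remains to verify the formulas for them.

The range of $\Pi_0$ is spanned by $\sum_aE_a\otimes E_a$. Therefore $s_0=A/\dim V$, as claimed. For the other three forms we use the equations
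\begin{equation}\label{eq:system}
 \sum_{j=0}^3s_j=A,\qquad
 \sum_{j=0}^3\omega_js_j=0,\qquad
 \sum_{j=0}^3\omega_j^2s_j=12A+(4r+16)B.
\end{equation}
The first holds because $\|X\otimes X\|^2=\|X\|^4$. The second follows from the skew-symmetry of $\ad(E_a)$, which gives
\[
 \langle X\otimes X,\Omega(X\otimes X)\rangle=-\sum_a\langle X,[E_a,X]\rangle^2=0.
\]
For the third, note that
\[
 \|\Omega(X\otimes X)\|^2=\sum_{a,b}\langle[E_a,X],[E_b,X]\rangle^2=\tr\bigl((\ad X)^4\bigr).
\]
This trace is the sum of the fourth powers of the roots $\pm2\lambda_j$ and $\pm\lambda_j\pm\lambda_k$, $j<k$. It equals
\[
 32B+\sum_{j<k}\bigl(4\lambda_j^4+24\lambda_j^2\lambda_k^2+4\lambda_k^4\bigr)
 =32B+4(r-1)B+12(A-B),
\]
which proves \eqref{eq:system}.

It follows from \eqref{eq:system} that, for all real $a$ and $b$,
\[
 \sum_{j=0}^3(\omega_j-a)(\omega_j-b)\,s_j=(12+ab)A+(4r+16)B.
\]
Choosing $(a,b)=(\omega_2,\omega_3)$, $(\omega_1,\omega_3)$ and $(\omega_1,\omega_2)$ in turn, we obtain
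\begin{align*}
 8(r+2)(2r+1)\,s_0+4(r+1)(r+4)\,s_1&=4A+(4r+16)B,\\
 8r(r+2)\,s_0-12(r+1)\,s_2&=-(8r+4)A+(4r+16)B,\\
 4r(2r+1)\,s_0+12(r+4)\,s_3&=(4r+20)A+(4r+16)B.
\end{align*}
Inserting the value of $s_0$ gives the stated formulas for $s_1$, $s_2$ and $s_3$.
\end{proof}

The cone of invariant sums of squares is thus two-dimensional, and we only have to locate $f_r$ relative to the ray through $s_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main-negative}]
Convexity was shown in Lemma~\ref{lem:convex}. We have
\[
 f_r=2(c_rA-B)+(3-2c_r)A,\qquad
 3-2c_r=\frac{2+15r-2r^2}{(r+4)(2r+1)}.
\]
The numerator $2+r(15-2r)$ is positive for $2\leqslant r\leqslant7$ and negative for $r\geqslant8$. In the first range, $f_r$ is a positive combination of $s_0$ and $s_2$, hence sos.

Now let $r\geqslant8$, and define a linear functional $\phi$ on the span of $A$ and $B$ by $\phi(A)=1$ and $\phi(B)=c_r$. Since
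\[
 c_r-1=\frac{(r-1)(2r-1)}{(r+4)(2r+1)}>0,
\]
it is positive on $s_0$, $s_1$ and $s_3$, and it vanishes on $s_2$. By Proposition~\ref{prop:invariant-sos}, it is nonnegative on every invariant sum of squares. But $\phi(f_r)=3-2c_r<0$, so $f_r$ is not sos. For $r=8$ we have $\phi(f_8)=-\frac1{34}$ and $\dim V_8=8\cdot17=136$.
\end{proof}

\section*{Declaration on the use of generative AI}
This paper was written by an AI system. None of its proofs depends on a computer calculation.

\end{document}
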